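# Bad reduction of CM curves: a bound in every genus and an exact formula in genus two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lorenzo García, Ritzenthaler and Rodríguez Villegas proved that a genus two curve with Jacobian $E^2$, where $E$ has CM by the maximal order of discriminant $-d$, has bad stable reduction only at primes $p\le d/4$. We prove a bound linear in the discriminant for all CM curves of every genus. For genus two curves with Jacobian isogenous to the square of any CM elliptic curve, we give a closed formula for the stable discriminant and show that a bad prime always exists. As consequences we prove a conjecture of Kılıçer et al. and the conjectural formula of Rodríguez Villegas, and we disprove a conjectured criterion for bad reduction.

## 1. Introduction

Varieties are over $\overline{\mathbb Q}\subset\mathbb C$ unless stated otherwise. A prime $p$ is *bad* for a curve $C$ if the stable reduction of $C$ at some place above $p$ is singular. An abelian variety has *CM* if it is isogenous to a product of simple CM abelian varieties. It then has good reduction everywhere, by Serre–Tate. So if $\operatorname{Jac}C$ has CM and $p$ is bad, the reduction of $\operatorname{Jac}C$ at some place above $p$ is decomposable as a principally polarized abelian variety.

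### 1.1. Known results

Suppose $g=2$ and $\operatorname{Jac}C\simeq E^2$, where $\operatorname{End}E$ is maximal of discriminant $-d$. The paper [LRV] proves that bad primes satisfy $p\le d/4$, and gives an algorithm for their exponents in the discriminant. It leaves open:

- non-maximal orders, Jacobians only isogenous to $E^2$, and genus three;
- a closed formula of Rodríguez Villegas, which fits the data for prime $d$ but not for composite $d$;
- a conjectural criterion for a prime to be bad [LRV, §7.3].

For simple CM Jacobians of genus two, bad primes were bounded by Goren and Lauter [GL]. There are also precise intersection formulas; see [LV].

For simple CM Jacobians of genus three, the best general bound I know is $p<B^{10}/8$ [KL+, Theorem 1.1], with $B$ as in Corollary 1 below. Special cases have better bounds [BC+, IK+]. Conjecture 1.2 of [KL+] asks for a bound $B^{O(1)}$ in genus at most three without assuming simplicity. I know of no general bound in genus at least four.

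Habegger and Pazuki [HP] proved that everywhere good reduction occurs only finitely often in certain families of genus two curves with simple CM Jacobian.

### 1.2. A bound in every dimension

Let $A$ have CM. Let $O$ be the centre of $\operatorname{End}A$, and let $O^+$ be its subring fixed by complex conjugation. Writing $\Delta$ for the absolute value of the discriminant of an order, put
$$d=d(A)=\Delta(O)/\Delta(O^+).$$
For $A=E^2$ this is the $d$ of [LRV].

**Theorem A.** *Let $(A,\lambda)$ be an indecomposable principally polarized CM abelian variety of dimension $g$. Suppose that its reduction at a place above $p$ is decomposable over $\overline{\mathbb F}_p$.*

(a) *In all cases, $p\le 1.21^g\,d$.*

(b) *If $A$ is simple, then $p\le d/2^g$. If moreover its CM field has no proper CM subfield, then $p\le d/4^g$.*

(c) *If $A$ is isogenous to a power of an elliptic curve, then $p\le d/4$.*

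Part (c) is the bound of [LRV] with no restriction on the dimension, the order, or the member of the isogeny class. I claim no improvement for simple surfaces with maximal CM order.

**Corollary 1.** *Let $C$ have genus $g\ge2$. Suppose $\mathbb Z[\xi]\subset\operatorname{End}(\operatorname{Jac}C)$, where $\mathbb Q(\xi)$ is a CM field of degree $2g$ and $\xi^2$ is totally real. Put $B=-\frac12\operatorname{Tr}_{\mathbb Q(\xi)/\mathbb Q}\xi^2$. Then every bad prime satisfies $p<B^{6g^2}$. If $g=3$ and $\operatorname{Jac}C$ is simple, then $p\le B^9/54$.*

This proves [KL+, Conjecture 1.2], extends it to every genus, and improves [KL+, Theorem 1.1].

### 1.3. An exact formula in genus two

Let $C$ be a genus two curve over a number field $F$, with Igusa invariants $J_2,\dots,J_{10}$. Following [LRV], put
$$v^*_{\mathfrak p}(C)=v_{\mathfrak p}(J_{10})-10\min_{1\le i\le5}\frac{v_{\mathfrak p}(J_{2i})}{2i}.$$
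Define
$$\delta(C)=\frac1{[F:\mathbb Q]}\sum_{\mathfrak p}v^*_{\mathfrak p}(C)\log \mathrm{N}\mathfrak p=\sum_p\delta_p(C)\log p .$$
The rational numbers $\delta_p(C)\ge0$ do not depend on $F$, and $p$ is bad exactly when $\delta_p(C)>0$.

Assume that $A=\operatorname{Jac}C$ is isogenous to the square of a CM elliptic curve, with CM field $K$ and quadratic character $\chi$. Give the even unimodular lattice $\Lambda=H^2(A,\mathbb Z)$ the form $Q(v)=v^2/2$. Let $N\subset\Lambda$ be the Néron–Severi lattice, $\theta\in N$ the polarization, and $T=N^\perp$.

The lattice $T$ is positive definite of rank two. By Shioda–Mitani [SM], $A\simeq E_1\times E_2$, where $\operatorname{End}E_2\subset\operatorname{End}E_1$ and $\operatorname{End}E_2$ has discriminant $-\det T$. Hence $\det T=d$.

For $\mu\in T^\vee/T$ and $m\in\mathbb Z-Q(\mu)$, put
$$\nu_{\mu,m}(c)=\#\{t\in T/cT:\ Q(\mu+t)+m\equiv0 \bmod c\},\qquad
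W_{\mu,m}(s)=\frac1{\zeta(s)}\sum_{c\ge1}\frac{\nu_{\mu,m}(c)}{c^{1+s}}.$$
For $m\ge0$ and $(\mu,m)\ne(0,0)$, we will see that $W_{\mu,m}$ continues to $s=0$ and vanishes there. Put
$$\kappa(\mu,m)=\frac{2\pi}{\sqrt d}W'_{\mu,m}(0)\quad(m>0),\qquad
\kappa(\mu,0)=\frac{\pi}{\sqrt d}W'_{\mu,0}(0)\quad(\mu\ne0).$$

Each $x\in N^\vee$ determines the class $\mu_x\in T^\vee/T$ with $x+\mu_x\subset\Lambda$. Define
$$\mathcal X=\{x\in N^\vee:\ x\cdot\theta=1,\ x^2\ge0\},\qquad n(x)=dQ(x),\qquad \kappa(x)=\kappa(\mu_x,Q(x)).$$
By the Hodge index theorem, $\mathcal X$ is finite and the integers $n(x)$ lie in $[0,d/4]$. Indecomposability of $\theta$ means that no $v\in N$ has $v\cdot\theta=1$ and $v^2=0$ (Kani's criterion, [LRV, Theorem 2.10]). So $\kappa(x)$ is defined for every $x\in\mathcal X$.

**Theorem B.** *For every such curve,*
$$\delta(C)=3\sum_{x\in\mathcal X}\kappa(x).$$
*Each $\kappa(x)$ is a nonnegative rational multiple of the logarithm of a single prime.*

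**Theorem C.** *Every genus two curve whose Jacobian is isogenous to the square of a CM elliptic curve has a bad prime. More precisely, $\kappa(x)>0$ for some $x\in\mathcal X$ with $n(x)>d/10$.*

This fails for simple Jacobians and in genus three. The curve $y^2=x^5+1$ ($d=25$) and the Klein quartic ($d=7$) have no bad primes, as Theorem A confirms.

For fundamental $-d$, Theorem B becomes elementary. Let $h$ be the class number of $K$, and $\rho(n)$ the number of ideals of norm $n$. Let $\omega(n,d)$ be the number of primes dividing $\gcd(n,d)$. Fix a nonzero value $a$ of $Q$ on $T_{\mathbb Q}$. Using Hilbert symbols at the finite primes, put
$$\operatorname{Diff}(n)=\{\ell:\ (-an,-d)_\ell=-1\}.$$

**Corollary 2.** *If $-d$ is fundamental, then all $n(x)$ are positive and*
$$\delta_p(C)=\frac3h\sum_{\substack{x\in\mathcal X,\ n=n(x)\\ \operatorname{Diff}(n)=\{p\}}}2^{\omega(n,d)}\,\rho(n/p)\cdot
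\begin{cases}v_p(n)+1,&p\nmid d,\\ v_p(n),&p\mid d.\end{cases}$$
*In particular, $p$ is bad if and only if $\operatorname{Diff}(n(x))=\{p\}$ for some $x\in\mathcal X$. If $A\simeq E^2$, one may take $a=1$.*

**Corollary 3.** *The formula of Rodríguez Villegas [LRV, §7.2] holds for every prime $d$. The conjecture of [LRV, §7.3] is false for $d=499$ and $p=11$.*

Both statements are recalled in §7.

### 1.4. Sources of the methods

Theorem A uses the action of endomorphisms on the tangent space, as [KL+] does. The new ingredient is the determinant of a graph Laplacian.

Theorem B uses the method of Schofer [Sc] and Bruinier–Yang [BY] for CM values of Borcherds products, which Yu [Yu] applied to theta constants. For odd fundamental discriminants, a general intersection formula of this kind is proved in [AGHM]. Here we compare two Borcherds products. This avoids integral models and covers every order and every prime.

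Theorem C adapts a positivity idea of Li [Li], which builds on [GZ]. Rankin–Cohen brackets appear in a related setting in [BEY].

## 2. Proof of Theorem A

### 2.1. Setup

Let $K=O\otimes\mathbb Q$. It is a product of CM fields, and we write $K=K^+\oplus K^-$ for its real and imaginary parts. We have $\operatorname{End}^0A=\operatorname{End}_K H_1(A,\mathbb Q)$.

Write $\operatorname{Hom}(K,\mathbb C)=\Phi\sqcup\bar\Phi$, where $\Phi$ consists of the characters occurring in $\operatorname{Lie}A$. Let $k_\varphi$ be the multiplicity of $\varphi$ in $H_1(A,\mathbb C)$, so that $\sum_{\varphi\in\Phi} k_\varphi=g$. Let $\epsilon_\varphi\in K\otimes\overline{\mathbb Q}$ be the idempotent attached to $\varphi$, and put
$$s=\sum_{\varphi\in\Phi}(\epsilon_\varphi-\epsilon_{\bar\varphi})\in K^-\otimes\overline{\mathbb Q}.$$
Then $s$ acts as the identity on $\operatorname{Lie}A$, and $is$ is the complex structure on $H_1(A,\mathbb R)$.

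Give $K^-$ the positive definite form $(a,b)=\operatorname{Tr}_{K^+/\mathbb Q}(a\bar b)$. It is integral on the lattice
$$M=\{a-\bar a:\ a\in O\}.$$

**Lemma 2.1.** *We have $\det M=d$ and $d\ge\max(3,\Delta(O_{K^+}))$. Every prime dividing $\Delta(O)$ divides $d$.*

*Proof.* Put $r=\dim K^+$. For the form $\operatorname{Tr}_{K/\mathbb Q}(a\bar b)$, the lattice $O^+$ has determinant $2^r\Delta(O^+)$. The orthogonal projection $\frac12M$ of $O$ to $K^-$ has determinant $2^{-r}\det M$. The product of these is $\Delta(O)$, so $\det M=d$.

Enlarging $O$ enlarges $M$, so $d\ge\Delta(O_K)/\Delta(O_{K^+})\ge\Delta(O_{K^+})$. Each field factor of $K$ contributes at least $3$ to the middle term.

Suppose $p\nmid d$. The integral overlattice $O_{K^+}M$ then agrees with $M$ at $p$, so $M_p=m\,O_{K^+,p}$ for some $m$. Its determinant $\mathrm{N}_{K^+/\mathbb Q}(m\bar m)\Delta(O_{K^+})$ is a $p$-adic unit. Hence $O^+_p\supset\bar mM_p=O_{K^+,p}$ and $p\nmid\Delta(O^+)$. Thus $p\nmid\Delta(O)$. ∎

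Let $R\subset\overline{\mathbb Q}$ be the valuation ring of the given place, $\mathfrak m$ its maximal ideal, and $\bar A$ the reduction. Let $\dagger$ be the Rosati involution, and $\operatorname{Tr}$ the trace on $V_\ell\bar A$ for $\ell\ne p$. The embedding $\operatorname{End}A\subset\operatorname{End}\bar A$ respects both, and $\dagger$ is complex conjugation on $K$.

The trace can also be computed on the Dieudonné module. So the Hodge filtration of $H^1_{\rm dR}(\bar A)$ gives, for $f\in\operatorname{End}\bar A$,
$$\operatorname{Tr}f\equiv\operatorname{tr}(f\mid\operatorname{Lie}\bar A)+\operatorname{tr}(f^\dagger\mid\operatorname{Lie}\bar A)\pmod{\mathfrak m}.\tag{1}$$

Decomposability provides $e\in\operatorname{End}\bar A$ with $e=e^2=e^\dagger$ and $e\neq0,1$. Put
$$K'=\{a\in K:\ ae=ea\}.$$
This subalgebra is stable under complex conjugation.

**Lemma 2.2.** *If $K'\ne K$, then $s\notin K'\otimes\overline{\mathbb Q}$. If $K'=K$, then $A$ is not simple and $O$ is not maximal at $p$.*

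*Proof.* Suppose $s\in K'\otimes\overline{\mathbb Q}$. Every $K'$-linear endomorphism of $H_1(A,\mathbb Q)$ then preserves the complex structure. It therefore lies in $\operatorname{End}^0A$ and commutes with $K$. The double centralizer theorem gives $K=K'$.

Now suppose $K'=K$. The commutant of $K$ in $\operatorname{End}^0\bar A$ contains $\operatorname{End}^0A$. After tensoring with $\mathbb Q_\ell$, it embeds in $\operatorname{End}_{K\otimes\mathbb Q_\ell}V_\ell A=\operatorname{End}^0A\otimes\mathbb Q_\ell$. So the two algebras coincide. Thus $e\in\operatorname{End}^0A$, and $A$ is not simple.

The order $\operatorname{End}^0A\cap\operatorname{End}\bar A$ contains $\operatorname{End}A$. The two agree at every $\ell\ne p$, because the larger one preserves $T_\ell A$. If $O_p$ were maximal, then $\operatorname{End}A\otimes\mathbb Z_p=\operatorname{End}_{O_p}T_pA$ would be a maximal order, and they would also agree at $p$. Then $e\in\operatorname{End}A$, contradicting indecomposability. ∎

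### 2.2. The Laplacian

By positivity of the Rosati involution, $\operatorname{End}^0\bar A\otimes\mathbb C$ is a finite-dimensional $C^*$-algebra for the antilinear extension of $\dagger$. The trace $\operatorname{Tr}$ is positive and faithful, and $e$ and the $\epsilon_\varphi$ are self-adjoint projections. Put
$$t_{\varphi\psi}=\operatorname{Tr}(\epsilon_\varphi e\epsilon_\psi e).$$
Then $t_{\varphi\psi}=t_{\psi\varphi}=t_{\bar\varphi\bar\psi}\ge0$, and $t_{\varphi\psi}=0$ exactly when $\epsilon_\varphi e\epsilon_\psi=0$.

The element $u=\epsilon_\varphi e\epsilon_\varphi$ satisfies $0\le u\le\epsilon_\varphi$. Therefore
$$\sum_{\psi\ne\varphi}t_{\varphi\psi}=\operatorname{Tr}(u-u^2)\le k_\varphi/4.\tag{2}$$

If $k_\varphi=1$, then $t_{\varphi\bar\varphi}=0$. Indeed, let $v$ span the $\varphi$-eigenspace of $V_\ell\bar A\otimes\overline{\mathbb Q}_\ell$. The Weil pairing gives $\langle ev,v\rangle=\langle v,ev\rangle=-\langle ev,v\rangle$. So $ev$ has no $\bar\varphi$-component.

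Form the graph on $\operatorname{Hom}(K,\mathbb C)$ whose edges are the pairs $\varphi\ne\psi$ with $t_{\varphi\psi}>0$. Since
$$\epsilon_\varphi(ae-ea)\epsilon_\psi=(\varphi(a)-\psi(a))\,\epsilon_\varphi e\epsilon_\psi,$$
the algebra $K'\otimes\mathbb C$ consists of the functions that are constant on each connected component.

For $a,b\in K$ put
$$\mathcal B(a,b)=\operatorname{Tr}\big(ea(1-e)\bar b\big)
=\frac12\sum_{\varphi,\psi}t_{\varphi\psi}\,(\varphi(a)-\psi(a))\,\overline{(\varphi(b)-\psi(b))}.$$
This form is symmetric and positive semidefinite, with radical $K'$. It is integral on $O$ and satisfies $\mathcal B(\bar a,\bar b)=\mathcal B(a,b)$.

Let $\beta$ be the restriction of $\frac12\mathcal B$ to $K^-$. It is integral on $M$, because
$$\beta(a-\bar a,m)=\mathcal B(a,m)\qquad(a\in O,\ m\in M).\tag{3}$$

Let $S$ be the matrix of $\beta$ in the orthonormal coordinates $\varphi(a)/i$, $\varphi\in\Phi$, on $K^-\otimes\mathbb R$. Its diagonal entries are $S_{\varphi\varphi}=t_{\varphi\bar\varphi}+\sum_{\psi\ne\varphi}t_{\varphi\psi}$. By (2),
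$$S_{\varphi\varphi}\le k_\varphi/2,\qquad\text{and}\qquad S_{\varphi\varphi}\le1/4\ \text{ if }k_\varphi=1.\tag{4}$$

Put $M'=M\cap K'$, and let $\det' S$ be the product of the nonzero eigenvalues of $S$. The projection of $M$ orthogonally to $M'$ has determinant $d/\det M'$. Hence
$$I:=d\cdot\det{}'S=\det M'\cdot\det(M/M',\beta)$$
is a positive integer. Here $\det M'$ refers to the form $(\ ,\ )$, and empty determinants equal $1$.

**Proposition 2.3.** *Suppose $K'\ne K$. If $p$ is odd, or if $M'=0$, then $p\mid I$.*

*Proof.* We may assume $p\nmid\det M'$. Extend all forms and involutions $R$-linearly, and write $M_R=M\otimes R$. Then $M_R=M'_R\oplus(M'_R)^\perp$.

The pairings of $s$ with $M'$ are algebraic integers. So the orthogonal projection $s'$ of $s$ to $M'\otimes\overline{\mathbb Q}$ lies in $M'_R$. By Lemma 2.2, $s\ne s'$. Choose $c\in\overline{\mathbb Q}^\times$ such that
$$m=c(s-s')\in M_R\smallsetminus\mathfrak mM_R .$$
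As $m\perp M'$, its image in $(M/M')\otimes R/\mathfrak m$ is nonzero.

We claim that $c\in R$. If $M'=0$, then $c=\varphi(m)\in R$ for any $\varphi\in\Phi$. Otherwise $p$ is odd. Since $s\notin K'\otimes\mathbb C$, some edge joins a vertex $\varphi\in\Phi$ to a vertex $\psi\in\bar\Phi$. Then $\varphi(s')=\psi(s')$, so $2c=\varphi(m)-\psi(m)\in R$. This proves the claim.

On the Lie algebra of the abelian scheme over $R$, the element $m$ acts as $c-cs'$. We have $c\in R$ and $s'\in(O\cap K')\otimes R$. So the action of $m$ on $\operatorname{Lie}\bar A$ commutes with that of $e$.

For $a\in O$, both $ea(1-e)\bar m$ and its Rosati adjoint $m(1-e)\bar ae$ therefore have trace zero on $\operatorname{Lie}\bar A$. By (1) and (3), $\beta(M,m)\subset\mathfrak m$. Hence $p\mid\det(M/M',\beta)$. ∎

### 2.3. The three bounds

**Proof of (a).** If $K'=K$, then $p\mid d$ by Lemmas 2.1 and 2.2. If $p=2$, use $d\ge3$. In the remaining case $p\le I$.

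We have $x\le1.45^x$ for all $x\ge0$, and $\operatorname{tr}S\le g/2$ by (4). So $\det'S\le1.45^{g/2}<1.21^g$. ∎

**Proof of (b).** Now $K$ is a field, all $k_\varphi$ equal $1$, and $K'$ is a proper subfield by Lemma 2.2.

If $K'$ is totally real, then $M'=0$. Hadamard's inequality and (4) give $p\le I\le d/4^g$.

Otherwise $K'$ is a CM field of degree $2r$, and $j=[K:K']=g/r\ge2$. Also $g\ge3$, because the CM field of a simple surface has no imaginary quadratic subfield. The graph has $r$ conjugate pairs of components, each component having $j$ vertices. Choose one component from each pair. After changing the signs of some coordinates, $S$ is the direct sum of their weighted Laplacians.

By the matrix-tree theorem, the product of the nonzero eigenvalues of each Laplacian is $j$ times a principal minor of size $j-1$. By Hadamard's inequality and (2), that minor is at most $4^{-(j-1)}$. Hence
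$$I/j^r\le d/4^{g-r}\le d/2^g .$$
The form $(\ ,\ )$ on $M'$ is divisible by $j$, so $I/j^r$ is an integer. If $p>g$, then $p$ divides it by Proposition 2.3.

For $p\le g$ it suffices to have $d\ge g2^g$. This follows from $d\ge\Delta(O_{K^+})$. For $g=3$, a totally real cubic field has discriminant at least $49$. For $g\ge4$, Minkowski's bound gives $\Delta(O_{K^+})\ge(g^g/g!)^2\ge g2^g$. ∎

**Proof of (c).** Here $O=\mathbb Z[\omega]$ is imaginary quadratic of discriminant $-d$, and $\omega$ acts on $\operatorname{Lie}\bar A$ as a scalar. So $z=\omega e-e\omega$ kills $\operatorname{Lie}\bar A$. It therefore factors as $z=u\circ\mathrm{Fr}$ through the relative Frobenius.

From $\mathrm{Fr}^t\lambda^{(p)}\mathrm{Fr}=p\lambda$ we obtain
$$zz^\dagger=p\,u\,(\lambda^{(p)})^{-1}u^t\lambda\in p\operatorname{End}\bar A .$$
On the other hand, $z=\pm\frac{i\sqrt d}4\,[s,2e-1]$, and both $s$ and $2e-1$ are unitary. So the operator norm of $z$ is at most $\sqrt d/2$. The characteristic polynomial of $zz^\dagger/p$ is thus a monic integer polynomial with all its roots in $[0,d/(4p)]$.

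If $p>d/4$, these roots all vanish. Then $z=0$, that is, $K'=K$. By Lemma 2.2, $p$ divides the conductor of $O$. This gives $d\ge3p^2>4p$, a contradiction. ∎

**Proof of Corollary 1.** The field $F=\mathbb Q(\xi)$ is its own commutant in $\operatorname{End}H_1(A,\mathbb Q)$, so it contains $K$. Since $O\supset\mathbb Z[\xi]\cap K$,
$$d\le\Delta(O_K)[O_K:O]^2\le\Delta(O_F)[O_F:\mathbb Z[\xi]]^2=\Delta(\mathbb Z[\xi]).$$
The conjugates of $\xi$ are $\pm i\sqrt{x_1},\dots,\pm i\sqrt{x_g}$, with $x_j>0$ and $\sum x_j=B$. So $\Delta(\mathbb Z[\xi])\le(4B)^{g(2g-1)}$. Also $\prod x_j\ge1$, which gives $B\ge g\ge2$. Part (a) now yields $p<B^{g+3g(2g-1)}\le B^{6g^2}$.

If $g=3$ and $A$ is simple, then $M\supset2\xi\mathbb Z[\xi^2]$. Hence
$$d\le64\,x_1x_2x_3\prod_{i<j}(x_i-x_j)^2\le64\cdot\frac{B^3}{27}\cdot\frac{B^6}{16}.$$
Part (b) gives $p\le d/8\le B^9/54$. ∎

## 3. The local factors

From now on we use the notation of §1.3, and we put $\mathbf e(z)=\exp(2\pi iz)$ and $\chi_\ell=(\,\cdot\,,-d)_\ell$. Detecting congruences by additive characters gives
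$$W_{\mu,m}(s)=\sum_{c\ge1}c^{-s}\sum_{b\in(\mathbb Z/c)^\times}G(b,c),\qquad
G(b,c)=\frac1{c^2}\sum_{t\in T/cT}\mathbf e\Big(\frac{b\,(Q(\mu+t)+m)}c\Big).\tag{5}$$
This series has the Euler product $\prod_\ell W_\ell(\ell^{-s})$, where
$$W_\ell(X)=(1-X)\sum_{k\ge0}\nu_{\mu,m}(\ell^k)\,\ell^{-k}X^k.\tag{6}$$

We use the standard evaluation of binary quadratic Gauss sums, interpreting $\mathbf e(bm/\ell^k)$ $\ell$-adically. For $\ell\nmid d$ one has $G(b,\ell^k)=\chi(\ell)^k\ell^{-k}\mathbf e(bm/\ell^k)$. Summing over $b$ gives
$$W_\ell(X)=\Big(1-\frac{\chi(\ell)X}\ell\Big)\sum_{i=0}^{v_\ell(m)}(\chi(\ell)X)^i,\tag{7}$$
where the sum is infinite if $m=0$.

Now let $\ell\mid d$ and let $k$ be large. If $\mu\notin T_\ell$, then $G(b,\ell^k)=0$. If $\mu\in T_\ell$, then $G(b,\ell^k)$ is a constant times $\chi_\ell(b\ell^k)\ell^{-k}\mathbf e(bm/\ell^k)$. So $W_\ell$ is a polynomial if $m\neq0$, and $(1-\chi(\ell)X)W_\ell$ is a polynomial if $m=0$. Consequently
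$$W_{\mu,m}(s)=\frac{\prod_\ell P_\ell(\ell^{-s})}{L(1+s,\chi)}\cdot\begin{cases}1,&m\ne0,\\ L(s,\chi),&m=0,\end{cases}\tag{8}$$
where $P_\ell\in\mathbb Q[X]$ and almost all $P_\ell$ equal $1$. By (6), each $P_\ell$ is positive on $(0,1)$.

In §4 we show that $W_{\mu,m}(0)=0$ for $m\ge0$ and $(\mu,m)\ne(0,0)$. Both $L(0,\chi)$ and $\sqrt d\,L(1,\chi)/\pi$ are positive rational numbers. Hence $P_p(1)=0$ for some prime $p$, and differentiating (8) shows that $\kappa(\mu,m)\in\mathbb Q_{\ge0}\log p$. This is the second assertion of Theorem B.

## 4. Theta series and their Galois average

### 4.1. The Eisenstein series

Write $\tau=u+iy$, $q=\mathbf e(\tau)$ and $\mathsf L=-2iy^2\partial_{\bar\tau}$. Let $\rho_T$ be the Weil representation of the lattice $(T,-Q)$, with basis $(\mathfrak e_\mu)$. The vector $\vartheta$ with components
$$\vartheta_\mu(\tau)=y\sum_{t\in\mu+T}\mathbf e(-Q(t)\bar\tau)$$
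has weight $-1$ for $\rho_T$.

For $\gamma\in\mathrm{SO}(T)(\mathbb A_f)$, define $\vartheta^\gamma$ by replacing $\mu+T$ with $T_{\mathbb Q}\cap\gamma(\mu+\widehat T)$. Let $\vartheta^{\rm av}$ be the mean of $\vartheta^\gamma$ over the compact group $\mathrm{SO}(T)(\mathbb Q)\backslash\mathrm{SO}(T)(\mathbb A_f)$. Write
$$\vartheta^{\rm av}_\mu=y\sum_{m\ge0}r(\mu,m)\,\mathbf e(-m\bar\tau).$$
This is a finite average that includes $\vartheta$. So $0\le r(\mu,m)\ll_\varepsilon(1+m)^\varepsilon$, and $r(\mu,m)>0$ whenever $Q$ takes the value $m$ on $\mu+T$.

For $k=\pm1$, let
$$E_k(\tau,s)=\sum_{\gamma\in\Gamma_\infty\backslash\mathrm{SL}_2(\mathbb Z)}\big(y^{(s+1-k)/2}\mathfrak e_0\big)\big|_{k,\rho_T}\gamma .$$
We use the following facts from [BY, §2.2], which hold for every even lattice of signature $(0,2)$. Both series are holomorphic at $s=0$, and
$$E_{-1}(\tau,0)=2\vartheta^{\rm av},\qquad E_1(\tau,0)=0,\qquad \mathsf LE_1=\tfrac s2E_{-1}.$$
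The first identity is the Siegel–Weil formula. It follows that $\mathcal E=\partial_sE_1(\tau,s)|_{s=0}$ has weight one and satisfies
$$\mathsf L\mathcal E=\vartheta^{\rm av}.\tag{9}$$

**Lemma 4.1.** *If $m\ge0$ and $(\mu,m)\ne(0,0)$, then $W_{\mu,m}(0)=0$. For some constant $\kappa_0$,*
$$\mathcal E=(\log y-\kappa_0)\mathfrak e_0-\sum_{\substack{m\ge0\\(\mu,m)\ne(0,0)}}\kappa(\mu,m)\,q^m\mathfrak e_\mu-\sum_{\mu,\ m<0}r(\mu,|m|)\,\Gamma(0,4\pi|m|y)\,q^m\mathfrak e_\mu .$$

*Proof.* This is the usual computation; compare [BK, §3]. Suppose $\gamma$ has bottom row $(c,b)$ with $c>0$. By Shintani's formula, the $\mu$-component of $\rho_T(\gamma)^{-1}\mathfrak e_0$ is
$$\frac{-i}{c\sqrt d}\sum_{t\in T/cT}\mathbf e\big(bQ(\mu+t)/c\big).$$
By Poisson summation and (5), the coefficient of $\mathbf e(mu)\mathfrak e_\mu$ in $E_1-y^{s/2}\mathfrak e_0$ is
$$\frac{-i}{\sqrt d}\,y^{s/2}\,W_{\mu,m}(s)\int_{\mathbb R}\frac{\mathbf e(-mu)\,du}{(u+iy)\,|u+iy|^s}.$$
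For $m\ge0$ the integral is holomorphic at $s=0$. Its value there is $-2\pi i\exp(-2\pi my)$ if $m>0$, and $-\pi i$ if $m=0$. Since $E_1(\tau,0)=0$, we obtain the vanishing of $W_{\mu,m}(0)$. Differentiating gives the coefficients $-\kappa(\mu,m)$.

Equation (9) determines each remaining Fourier term up to a constant multiple of $q^m$. For $m<0$ that constant is zero, by moderate growth. ∎

### 4.2. Two Siegel theta functions

Let $L=\theta^\perp\subset\Lambda$, with the form $-Q$. It is isomorphic to $U^2\oplus\langle2\rangle$, where $U$ is the hyperbolic plane. The two cosets of $L$ in $L^\vee$ are
$$\{v-j\theta/2:\ v\in\Lambda,\ v\cdot\theta=j\},\qquad j=0,1.$$
For a $\mathbb C[T^\vee/T]$-valued function $F$, put
$$(\Pi F)_j=\sum_{x\in N^\vee,\ x\cdot\theta=j}q^{\,j^2/4-Q(x)}F_{\mu_x}.$$

Let $\Theta_P$ be the holomorphic vector-valued theta series of the positive definite ternary lattice $P=L\cap N$. Then $\Pi F$ is the image of $\Theta_P\otimes F$ under the standard intertwining map attached to the inclusion $P\oplus T\subset L$. So $\Pi$ takes weight $k$ for $\rho_T$ to weight $k+3/2$ for $\rho_L$. By definition, $\Pi\vartheta$ is the Siegel theta function of $L$ at the plane $T_{\mathbb R}$, which is the period point of $(A,\theta)$.

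Next fix $A\simeq E_1\times E_2$. Let $L_0\simeq U^2$ be the orthogonal complement in $\Lambda$ of the classes of the two factors, again with the form $-Q$. Put
$$\Pi_0F=\sum_{x\in N^\vee\cap L_{0,\mathbb Q}}q^{-Q(x)}F_{\mu_x}.$$
In the same way, $\Pi_0$ raises the weight by one, and $\Pi_0\vartheta$ is the Siegel theta function of $L_0$ at the period point of $(E_1,E_2)$.

**Lemma 4.2.** *Averaged over $\sigma\in\operatorname{Gal}(\overline{\mathbb Q}/K)$, the Siegel theta functions of $(A^\sigma,\theta^\sigma)$ and of $(E_1^\sigma,E_2^\sigma)$ are $\Pi\vartheta^{\rm av}$ and $\Pi_0\vartheta^{\rm av}$.*

*Proof.* Let $b$ be a finite idèle of $K$ with Artin symbol $\sigma|_{K^{\rm ab}}$, and let $\mathrm{N}b$ be the norm of its ideal. The main theorem of complex multiplication identifies $H_1(A^\sigma,\mathbb Z)$ with $b^{-1}H_1(A,\mathbb Z)$, compatibly with the action of $\sigma$ on torsion points. By the Galois equivariance of the Weil pairing, the Riemann form of $D^\sigma$ becomes $\mathrm{N}b$ times that of $D$, for every $D\in N$. Dividing alternating forms by $\mathrm{N}b$ therefore gives an isometry $H^2(A^\sigma,\mathbb Q)\simeq\Lambda_{\mathbb Q}$ that sends each $D^\sigma$ to $D$.

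Pullback by $b$ acts as $b\bar b$ on $N\otimes\mathbb A_f$. It acts as $b^2$ on $T\otimes\mathbb A_f$, where $T_{\mathbb Q}$ is the $K$-line of traces of $K$-bilinear alternating forms. Moreover $b\bar b\in\mathrm{N}b\cdot\widehat{\mathbb Z}^\times$. So our isometry sends $H^2(A^\sigma,\mathbb Z)$ to $\Lambda_{\mathbb Q}\cap\gamma\widehat\Lambda$, where $\gamma$ is trivial on $N$ and equals $b/\bar b$ on $T$.

The two theta functions are therefore $\Pi\vartheta^\gamma$ and $\Pi_0\vartheta^\gamma$. By Hilbert's Theorem 90, the homomorphism $\sigma\mapsto b/\bar b$ maps onto $\mathrm{SO}(T)(\mathbb Q)\backslash\mathrm{SO}(T)(\mathbb A_f)$. Hence it carries Haar measure to Haar measure. ∎

## 5. Proof of Theorem B

### 5.1. An algebraic number that generates the discriminant

Let $\Psi_{10}$ be $2^{-12}$ times the product of the squares of the ten even theta constants. It is the primitive integral Siegel cusp form of weight $10$. Put $\Delta_{12}=\eta^{24}$. For nonzero differentials $\omega_i$ on $E_i$, define
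$$\mathcal J=\frac{\Psi_{10}(A,\theta,\omega_1\wedge\omega_2)^6}{\Delta_{12}(E_1,\omega_1)^5\,\Delta_{12}(E_2,\omega_2)^5}\in\overline{\mathbb Q}^\times .$$
Numerator and denominator both have weight $60$, so $\mathcal J$ does not depend on the $\omega_i$.

We use the following results of Igusa [Ig], recalled in [LRV, §6]. Over $\mathbb Z$, the form $\Psi_{10}$ vanishes exactly on the locus of products. On Jacobians, $\Psi_{10}=\pm J_{10}$. For $1\le i\le4$, the invariants $J_{2i}J_{10}^i$ extend to integral Siegel modular forms. On a product of elliptic curves their values are, up to sign, $12D$, $6D^2$, $4D^3$, $3D^4$, where $D$ is the product of the two discriminants.

Work over a large number field, and fix a prime $\mathfrak p$. Choose $\omega_i$ generating the differentials of the smooth models at $\mathfrak p$. The denominator of $\mathcal J$ is then a unit. Put $w=v_{\mathfrak p}(\Psi_{10})\ge0$.

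We have $v_{\mathfrak p}(J_{2i})\ge-iw$ for $i\le4$. If $w>0$, equality holds for some $i$, because $\gcd(12,6,4,3)=1$. Whether or not $w>0$, it follows that
$$v_{\mathfrak p}^*(C)=6w=v_{\mathfrak p}(\mathcal J).$$
This is essentially [LRV, Proposition 6.4]. By the product formula and invariance of absolute values under complex conjugation,
$$\delta(C)=\operatorname{mean}_{\sigma\in\operatorname{Gal}(\overline{\mathbb Q}/K)}\log|\mathcal J^\sigma|.\tag{10}$$

### 5.2. Two Borcherds products

The theta decomposition of the weak Jacobi form $\phi_{0,1}=\zeta+10+\zeta^{-1}+O(q)$ is a weakly holomorphic form $f=(f_0,f_1)$ of weight $-1/2$ for the dual of $\rho_L$. Its components are
$$f_0=10+O(q),\qquad f_1=q^{-1/4}+O(q^{3/4}).$$
The square of its Borcherds product is $\Psi_{10}$, up to sign [GN]. The Borcherds product of the constant $1$ on $U^2$ is $\eta(z_1)\eta(z_2)$.

Let $\mathcal F_Y$ be the standard fundamental domain of $\mathrm{SL}_2(\mathbb Z)$ truncated at height $Y$. With $\langle\ ,\ \rangle$ the bilinear pairing, the two regularized theta lifts are
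$$\mathcal I=\lim_{Y\to\infty}\Big(\int_{\mathcal F_Y}\langle f,\Pi\vartheta\rangle\frac{du\,dy}{y^2}-10\log Y\Big),\qquad
\mathcal I_0=\lim_{Y\to\infty}\Big(\int_{\mathcal F_Y}\Pi_0\vartheta\,\frac{du\,dy}{y^2}-\log Y\Big).$$

Let $Z$ be a period matrix of $(A,\theta)$, and let $z_i$ be a period of $E_i$. Since $\Psi_{10}(Z)\ne0$, Borcherds's theorem [Bo, Theorem 13.3] gives
$$\mathcal I=-2\log|\Psi_{10}(Z)|-10\big(\log(2\det\operatorname{Im}Z)+c_0\big),$$
$$\mathcal I_0=-4\log|\eta(z_1)\eta(z_2)|-\big(\log(2\operatorname{Im}z_1\operatorname{Im}z_2)+c_0\big).$$
The absolute constant $c_0$ is the same in both formulas.

We can compute $|\mathcal J|$ as a ratio of Petersson norms:
$$|\mathcal J|=\frac{|\Psi_{10}(Z)|^6(\det\operatorname{Im}Z)^{30}}{|\eta(z_1)\eta(z_2)|^{120}(\operatorname{Im}z_1\operatorname{Im}z_2)^{30}}.$$
Hence
$$\log|\mathcal J|=-3(\mathcal I-10\,\mathcal I_0),\tag{11}$$
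and the same holds for every Galois conjugate.

### 5.3. Averaging

By Lemma 4.2 and (9), the Galois mean of the first integrand is $\mathsf L\langle f,\Pi\mathcal E\rangle$. The function $\langle f,\Pi\mathcal E\rangle$ has weight two, so Stokes' theorem gives
$$\int_{\mathcal F_Y}\mathsf L\langle f,\Pi\mathcal E\rangle\,\frac{du\,dy}{y^2}=\int_{-1/2}^{1/2}\langle f,\Pi\mathcal E\rangle(u+iY)\,du .$$

Insert Lemma 4.1. The terms with $m<0$ contribute a quantity that decays exponentially in $Y$.

Consider the terms with $m\ge0$. All exponents $j^2/4-Q(x)$ in $\Pi$ are nonnegative. For $j=0$, a total exponent of zero therefore requires the constant term of $f_0$, together with $x=0$ and $m=0$. For $j=1$, it requires the term $q^{-1/4}$ of $f_1$ and $m=Q(x)$, so that $x\in\mathcal X$. Thus
$$\operatorname{mean}\mathcal I=-10\kappa_0-\sum_{x\in\mathcal X}\kappa(x).$$

The same argument applies to $\Pi_0\mathcal E$, where only $x=0$, $m=0$ contributes. It gives $\operatorname{mean}\mathcal I_0=-\kappa_0$.

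The constant $\kappa_0$ cancels in (11). By (10), $\delta(C)=3\sum_{x\in\mathcal X}\kappa(x)$. ∎

## 6. Proof of Theorem C

Put $\mathsf D=(2\pi i)^{-1}\partial_\tau$. The Rankin–Cohen bracket $\frac32\Theta_P\otimes\mathsf D\mathcal E-\mathsf D\Theta_P\otimes\mathcal E$ transforms with weight $9/2$; this does not require holomorphy. Its image $\mathcal G$ under the intertwining map of §4.2 has weight $9/2$ for $\rho_L$, with components
$$\mathcal G_j=\sum_{x\in N^\vee,\ x\cdot\theta=j}q^{\,j^2/4-Q(x)}\Big(\tfrac32\mathsf D\mathcal E_{\mu_x}-\big(\tfrac{j^2}4-Q(x)\big)\mathcal E_{\mu_x}\Big).$$
By Lemma 4.1, $\mathcal G=O(1/y)$ as $y\to\infty$.

**Step 1: a vanishing Poincaré series.** There are no nonzero cusp forms of weight $9/2$ for $\rho_L$. Indeed, $(F_0,F_1)\mapsto F_0(4\tau)+F_1(4\tau)$ embeds them in Kohnen's plus space, which is isomorphic to $S_8(\mathrm{SL}_2(\mathbb Z))=0$ by [Ko]. So the weight $9/2$ Poincaré series attached to $q^{1/4}\mathfrak e_1$ vanishes.

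Pair this series with $\mathcal G$ and unfold. If $c(y)q^{1/4}$ is the Fourier term of index $1/4$ in $\mathcal G_1$, we obtain
$$\int_0^\infty c(y)\exp(-\pi y)\,y^{5/2}\,dy=0.\tag{12}$$

To justify the unfolding, note that the invariant function $y^{9/4}|\mathcal G|$ is $O(y^{5/4})$ on the fundamental domain. It is therefore bounded by a multiple of the real analytic Eisenstein series $\sum\operatorname{Im}(\gamma\tau)^{5/4}$, whose mean over $u$ is $O(y^{5/4}+y^{-1/4})$. The unfolded integral is thus dominated by
$$\int_0^\infty(y^{5/4}+y^{-1/4})\exp(-\pi y/2)\,y^{1/4}\,dy<\infty .$$

**Step 2: the resulting identity.** Let $\mathcal Y=\{x\in N^\vee:\ x\cdot\theta=1,\ x^2<0\}$. For $x\in\mathcal Y$, put $t_x=-4Q(x)$ and $r_x=r(\mu_x,-Q(x))$. Lemma 4.1 gives
$$4c(y)=\sum_{x\in\mathcal X}(1-10Q(x))\kappa(x)+\sum_{x\in\mathcal Y}r_x\Big[\big(1+\tfrac52t_x\big)\Gamma(0,\pi t_xy)-\frac{3\exp(-\pi t_xy)}{2\pi y}\Big].$$

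We may integrate term by term in (12). Each of the two terms in the bracket contributes $O(t_x^{-5/2})$ in absolute value. We also have $r_x\ll t_x^\varepsilon$, and there are $O(H^{3/2})$ vectors with $t_x\le H$.

Using $\Gamma(0,tw)=\int_t^\infty\exp(-vw)\,dv/v$, we find
$$\sum_{x\in\mathcal X}(10Q(x)-1)\,\kappa(x)=\sum_{x\in\mathcal Y}r_x\,\psi(t_x),\tag{13}$$
where
$$\psi(t)=\Big(1+\frac{5t}2\Big)\int_t^\infty\frac{dv}{v(1+v)^{7/2}}-\frac35(1+t)^{-5/2}.$$

**Step 3: positivity.** The function $\psi(t)/(1+5t/2)$ tends to $0$ at infinity, and direct differentiation gives
$$\frac{d}{dt}\,\frac{\psi(t)}{1+5t/2}=-\frac1{t\,(1+t)^{3/2}(1+5t/2)^2}<0.$$
So $\psi(t)>0$ for all $t>0$.

In a symplectic basis of $H^1(A,\mathbb Z)$, write $\theta=e_1\wedge e_2+e_3\wedge e_4$. The class $v=e_1\wedge e_2$ satisfies $v^2=0$ and $v\cdot\theta=1$. By indecomposability, $v\notin N$. So $v=x+t$ with $x\in N^\vee$ and $0\ne t\in\mu_x+T$. Then $Q(x)=-Q(t)<0$, so $x\in\mathcal Y$ and $r_x>0$.

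The right side of (13) is therefore positive. Since every $\kappa(x)$ is nonnegative, some $x\in\mathcal X$ has $Q(x)>1/10$ and $\kappa(x)>0$. Theorem B then gives $\delta(C)>0$. ∎

## 7. Fundamental discriminants

### 7.1. Proof of Corollary 2

Let $-d$ be fundamental. Then $T$ is a maximal even lattice, so $Q(\mu)\notin\mathbb Z$ for $\mu\ne0$. Hence $n=n(x)>0$ for all $x\in\mathcal X$. Theorems A(c) and C give $d\ge8$, so $L(1,\chi)=\pi h/\sqrt d$.

Put $m=n/d$, $\mu=\mu_x$ and
$$\varepsilon_\ell=(-an,-d)_\ell=\chi_\ell(-m/a).$$
For $\ell\nmid d$ we have $\varepsilon_\ell=\chi(\ell)^{v_\ell(n)}$, since $T_\ell$ represents a unit.

**Lemma 7.1.** *Let $\ell\mid d$. If $\ell\nmid n$, then $W_\ell=1$ and $\varepsilon_\ell=1$. If $\ell\mid n$, then $W_\ell=1+\varepsilon_\ell X^{v_\ell(n)}$.*

*Proof.* Identify $T_\ell$ with $O_{K,\ell}$, and $Q$ with a unit multiple of the norm. Let $\varpi$ be a uniformizer. Put $c=v_\ell(d)$, the conductor exponent of $\chi_\ell$, so that $T_\ell^\vee=\varpi^{-c}O_{K,\ell}$. Let $j\in[0,c]$ be minimal with $\varpi^j\mu\in O_{K,\ell}$. Then $v_\ell(n)=c-j$ if $j>0$, and $v_\ell(n)\ge c$ if $j=0$.

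The number $\nu_{\mu,m}(\ell^k)\ell^{-k}$ is the mean over $\ell^k\mathbb Z_\ell$ of the density of $z=Q(\mu+t)+m$, where $t$ is Haar-distributed in $T_\ell$.

For $j>0$ we have $\mu+T_\ell=\mu(1+\varpi^jO_{K,\ell})$. By [Se, V, §3], the norm maps $1+\varpi^jO_{K,\ell}$ onto $1+\ell^c\mathbb Z_\ell$ if $j=c$. If $0<j<c$, it maps this group onto the index two subgroup $(1+\ell^j\mathbb Z_\ell)\cap\ker\chi_\ell$.

If $j=c$, which means $\ell\nmid n$, the density is therefore $1$ on $\mathbb Z_\ell$. So $W_\ell=1$. The value $z=0$ is attained, so $\varepsilon_\ell=1$.

If $0<j<c$, the density on $\mathbb Z_\ell$ is $1+\chi_\ell((z-m)/a)$. The same holds for $j=0$, by considering each shell $\varpi^iO_{K,\ell}^\times$. Since $\chi_\ell$ has conductor exponent $c$, the mean of this density over $\ell^k\mathbb Z_\ell$ is $1+\varepsilon_\ell$ for $k\ge v_\ell(m)+c=v_\ell(n)$. For smaller $k$ it is $1$. Now apply (6). ∎

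Combining the lemma with (7), we get $\kappa(x)=\frac2hZ_n'(0)$, where
$$Z_n(s)=\Big(\sum_{k\mid n}\chi(k)k^{-s}\Big)\prod_{\ell\mid\gcd(n,d)}\big(1+\varepsilon_\ell\,\ell^{-v_\ell(n)s}\big).\tag{14}$$

The Euler factor of $Z_n$ at $\ell$ vanishes at $s=0$ exactly when $\ell\in\operatorname{Diff}(n)$. By Hilbert reciprocity this set has odd cardinality. So $Z_n'(0)=0$ unless $\operatorname{Diff}(n)$ is a single prime $p$. In that case, differentiation gives
$$Z_n'(0)=2^{\omega(n,d)-1}\rho(n/p)\log p\cdot\begin{cases}v_p(n)+1,&p\nmid d,\\ v_p(n),&p\mid d.\end{cases}$$
The formula of Corollary 2 now follows from Theorem B, because the logarithms of primes are linearly independent over $\mathbb Q$.

Finally, if $A\simeq E^2$, then $N_{\mathbb Q}\simeq U_{\mathbb Q}\oplus(K,-\mathrm{N}_{K/\mathbb Q})$. Witt cancellation in $\Lambda_{\mathbb Q}\simeq U_{\mathbb Q}^3$ gives $T_{\mathbb Q}\simeq(K,\mathrm{N}_{K/\mathbb Q})$. So we may take $a=1$. ∎

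### 7.2. The formula of Rodríguez Villegas

Let $d$ be prime and $A\simeq E^2$. Let $Q_1$ be the half-integral Gram matrix of the form $-D^2/2$ on $P=\theta^\perp\cap N$. This is the description of $Q_1$ by trace zero symmetric endomorphisms given in the remark of [LRV, §7.2], which we take as its definition. Let $Q_{\rm RV}$ be the positive definite form with matrix $d\,Q_1^{-1}$.

With $\mathfrak p$ running over the primes of the Hilbert class field, the formula asserts
$$\sum_p\Big(\sum_{\mathfrak p\mid p}v_{\mathfrak p}^*(C)\Big)\log p=-6\sum_{\mathbf m\in\mathbb Z^3}\ \sum_{k\mid(d-Q_{\rm RV}(\mathbf m))/4}\Big(\frac kd\Big)\log k.\tag{15}$$
The outer sum on the right is restricted to those $\mathbf m$ for which $(d-Q_{\rm RV}(\mathbf m))/4$ is a positive integer.

*Proof of (15).* Identify $\mathbf m$ with a vector $z\in P^\vee$ through the dual basis. Then $Q_{\rm RV}(\mathbf m)=-4dQ(z)$.

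Since $P$ is primitive in $N$, we can write $z=x-j\theta/2$ with $x\in N^\vee$ and $j=x\cdot\theta\in\{0,1\}$. If $j=0$, then $4\mid Q_{\rm RV}(\mathbf m)$, and $\mathbf m$ does not occur in (15) because $d$ is odd. If $j=1$, then $(d-Q_{\rm RV}(\mathbf m))/4=n(x)$. So the vectors in (15) correspond bijectively to $\mathcal X$.

As $0<n(x)<d$, the product in (14) is empty. Hence
$$h\,\delta(C)=-6\sum_{x\in\mathcal X}\sum_{k\mid n(x)}\chi(k)\log k.$$
Only inert primes contribute. They have residue degree two in the Hilbert class field, whose degree over $\mathbb Q$ is $2h$. So the left side of (15) equals $h\,\delta(C)$. ∎

For composite $d$, the product in (14) is the correction missing from (15).

### 7.3. A counterexample to the conjectured criterion

Consider the Gram matrix of the refined Humbert invariant $q_\theta(D)=(D\cdot\theta)^2-2D^2$ in a basis $D_1,D_2,D_3$ of $N/\mathbb Z\theta$. Its determinant is $4d$ [LRV, Lemma 4.1]. Border it by integers $b_1,b_2,b_3$ with $b_i^2\equiv q_\theta(D_i)\pmod4$, and by the diagonal entry $1$.

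The conjecture in [LRV, §7.3] says that if the bordered matrix is positive definite, then every inert prime dividing its determinant is bad.

Each $x\in\mathcal X$ with $n(x)>0$ gives such a matrix, by taking $b_i=D_i\cdot\theta-2D_i\cdot x$. Its determinant is $4d(1-q_\theta(x))=16\,n(x)$.

Take $d=499$, $\omega=(1+\sqrt{-499})/2$ and $A=E^2$. Then $N$ is the lattice of Hermitian $2\times2$ matrices over $\mathbb Z[\omega]$, with $Q=\det$. Put
$$\theta=\begin{pmatrix}2&\omega\\ \bar\omega&63\end{pmatrix},$$
which has determinant $1$. The elements of $N^\vee$ are
$$x=\begin{pmatrix}\alpha&\beta\\ \bar\beta&\gamma\end{pmatrix},\qquad \beta=-\frac{r+s\omega}{\sqrt{-499}},\qquad \alpha,\gamma,r,s\in\mathbb Z,$$
and $x\cdot\theta=63\alpha+2\gamma-r$.

If $x\in\mathcal X$, then $\theta-x\in\mathcal X$ too, and both matrices are positive semidefinite. So $0\le\alpha\le2$. The value $\alpha=0$ would force $\beta=0$ and $2\gamma=1$. By symmetry $\alpha\ne2$. Hence $\alpha=1$ and $r=62+2\gamma$.

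Put $w=4r+2s-499$. Then
$$16\,n(x)=1497-w^2-1996\,s(s+1).$$
So $s\in\{0,-1\}$, and $w$ runs over the integers with $w\equiv\pm3\pmod 8$ and $w^2\le1497$. The values of $n(x)$, each taken twice, are
$$93,\ 92,\ 86,\ 83,\ 71,\ 66,\ 48,\ 41,\ 17,\ 8.$$
None is zero, so $\theta$ is indecomposable.

The only multiple of $11$ in this list is $66$. Since $499\equiv3\pmod8$, $499\equiv1\pmod3$ and $499\equiv4\pmod{11}$, the primes $2$, $3$ and $11$ are all inert. Thus $\operatorname{Diff}(66)=\{2,3,11\}$.

By Corollary 2, the prime $11$ is not bad, although it is inert and divides the determinant $16\cdot66$. This completes the proof of Corollary 3. ∎

### 7.4. Two checks

These computations are not used in the proofs.

For $d=55$ and the polarization $[3,5,\omega]$ of [LRV], the values of $n(x)$ are $6,6,6,6,10,10$. Corollary 2 gives $3^{48}5^{24}$ in their normalization. This agrees with their Table 2, where the uncorrected formula gives $2^{-12}3^{48}$.

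For $y^2=x^6+1$, the Jacobian is $E^2$ with $\operatorname{End}E=\mathbb Z[\sqrt{-3}]$, so $d=12$ is not fundamental. The set $\mathcal X$ consists of $\theta/2$, with $3\kappa=6\log3$, and two isotropic vectors, each with $3\kappa=2\log2$. Theorem B gives $\delta(C)=\log(2^43^6)$, which agrees with the Igusa invariants. So the terms with $x^2=0$ are needed.
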